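# Perfect Andreev reflection and the low-temperature anomaly in Coulomb-blockaded superconductor–carbon-nanotube devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreev reflection through the two degenerate levels of a carbon nanotube, placed between a normal metal and a superconductor, is analyzed with the charging energy included. In the odd Coulomb valleys, where the Andreev conductance of a single interacting level vanishes, we find a Kondo resonance. Its height is an explicit rational function of gate voltage and pairing, and reaches $8e^2/h$ on a hyperbola however weak the normal contact is. In a window of couplings the tube approaches a non-Fermi-liquid state, and we obtain the line shape and counting statistics in closed form. There the thermal width is half the single-electron minimum, and at full height charge moves in units of $4e$. At the valley edge we derive a sharp criterion for the low-temperature resistance anomaly, which contains the single-electron criterion as a special case.

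---

Carbon nanotubes with superconducting contacts allow Andreev reflection to be studied in a conductor with only a few levels. Morpurgo *et al.* [1] observed a sub-gap resistance dip in transparent devices, and a narrow zero-bias peak inside it on cooling. At the lowest temperatures the anomaly was a peak or a dip, depending on gate voltage. Wei *et al.* [2] traced the dip and the peak to two degenerate tube levels, with line widths $\Gamma_L$ and $\Gamma_R$ from a normal and a superconducting lead. For levels at the Fermi energy they found perfect reflection, $G_0=8e^2/h$, when $\Gamma_L=\Gamma_R$, and a resistance peak when $\Gamma_L<\Gamma_R$. They left open the effects of interactions, including the gate dependence and non-Fermi-liquid behavior.

Exact results have since been obtained for one interacting spin-degenerate level. Tanaka *et al.* [3] found its zero-temperature conductance, Moca *et al.* [4] the $V^2$ correction and the noise, and Oguri *et al.* [5] the $T^2$ correction. In these theories a Bogoliubov rotation produces an ordinary Anderson model, and the Andreev conductance vanishes in the Kondo limit. For a nanotube, that rotation does not preserve the charging energy. The fourfold shell has been studied in Josephson junctions [6] and numerically in Cooper-pair splitters [7], and a non-Fermi-liquid Andreev conductance has been derived for a different, charge-Kondo device [8]. We know of no analytic theory of Andreev transport through the interacting shell.

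This Letter gives such a theory for a weak normal contact. The main results are Eqs. (10), (12), (13) and (17). They are asymptotically exact in the stated limits, in the usual sense of quantum impurity theory. We take three facts from the literature: the Majorana representation of a four-component lead [9], the Fermi-liquid ground state of the SU(4) impurity [10,11], and the SO(5) Kondo fixed point [12]. Each is stated where it is used.

We set $\hbar=k_B=v_F=1$ and take the gap to be the largest energy. The four tube states are $m=(a,\sigma)$ with $a=1,2$. Unfolding the normal lead into chiral fields gives

$$H=\sum_m\Big[-i\!\int\! dx\,\psi_m^\dagger\partial_x\psi_m+it\big(\psi_m^\dagger(0)d_m-d_m^\dagger\psi_m(0)\big)\Big]+H_d,$$

$$H_d=\frac U2(N-2)^2+E_0(N-2)+\frac{\Gamma_R}{2}(\eta^++\eta^-)=2U\eta_z^2+2E_0\eta_z+\Gamma_R\eta_x. \tag{1}$$

Here $t^2=\Gamma_L$, $E_0$ is set by the gate, $\eta^+=\sum_a d^\dagger_{a\uparrow}d^\dagger_{a\downarrow}$, and $\eta_z=(N-2)/2$. At $U=0$ this is the resonant-level model of Ref. [2] with both levels kept. Pairing reduces the spin-orbital symmetry SU(4) to Sp(4), which is locally SO(5). The lead and tunneling terms are also invariant under rotations of the pseudospin $\boldsymbol\eta$.

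Let $\Sigma^A$, $A=1,\dots,5$, be the $4\times4$ Dirac matrices of SO(5), and let $\Sigma^{AB}=-i\Sigma^A\Sigma^B$ for $A<B$. The 28 bilinears of $\psi,\psi^\dagger$ can be written as bilinears of eight free Majorana fields [9], five $\zeta_A$ and a pseudospin vector $\boldsymbol\chi$:

$$\psi^\dagger\Sigma^{AB}\psi\propto i\zeta_A\zeta_B,\qquad M^A_a\propto i\zeta_A\chi_a,\qquad j_a=-\tfrac i2\epsilon_{abc}\chi_b\chi_c. \tag{2}$$

Here $\mathbf j$ is the pseudospin density of the lead, and $\mathbf M^A$ is the pseudospin vector whose $z$ component is $\psi^\dagger\Sigma^A\psi$. We normalize $\{\chi_a(x),\chi_b(x')\}=\delta_{ab}\delta(x-x')$. The charge density is $2ej_z=2e:\!\Psi^\dagger\Psi\!:$, with $\Psi=(\chi_x-i\chi_y)/\sqrt2$. A bias $V$ therefore gives the incoming $\Psi$ the chemical potential $\mu=2eV$ and leaves the other six fields in equilibrium.

In an odd valley the ground state of $H_d$ is an Sp(4) quartet. At second order in $t$, symmetry allows only

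$$H_K=\frac J4\sum_{A<B}\hat\Sigma^{AB}\,\psi^\dagger\Sigma^{AB}\psi+\frac14\sum_A\hat\Sigma^A\,\mathbf v\cdot\mathbf M^A+\mathbf u\cdot\mathbf j, \tag{3}$$

where hatted matrices act on the quartet and the fields are at $x=0$. The last term rotates $\boldsymbol\chi$ through a fixed angle of order $J$. It does not grow under scaling, and we drop it as $\Gamma_L\to0$.

We shall find $v_y=0$. Write $\mathbf v=|\mathbf v|\mathbf n$, with $\mathbf n=(\sin\vartheta,0,\cos\vartheta)$, and let $\boldsymbol\ell=(\cos\vartheta,0,-\sin\vartheta)$. Let $b_m$ be the Bogoliubov fermions obtained from $\psi_m$ by rotating $\hat z$ into $\mathbf n$. Their SU(4) currents are the bilinears of $\zeta_A$ and $\chi_n=\mathbf n\cdot\boldsymbol\chi$. These are the only fields in the exchange, so $\chi_\ell$ and $\chi_y$ are not scattered.

This gives a general formula for the current. Put $X=\chi_n^{\rm out}-\chi_n^{\rm in}$, and let $S(\omega)$ be the Fourier transform of $\langle\{\chi_n^{\rm out}(t),\chi_n^{\rm in}(0)\}\rangle$ in the biased steady state. Since $\chi_x=\sin\vartheta\,\chi_n+\cos\vartheta\,\chi_\ell$,

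$$I=2e\langle j_z^{\rm in}-j_z^{\rm out}\rangle=-2ie\sin\vartheta\,\langle\chi_yX\rangle,\qquad \chi_y=\frac{\Psi^\dagger-\Psi}{i\sqrt2}.$$

The incoming modes are thermal. With $f$ the Fermi function, for any operator $X$,

$$\langle\Psi^\dagger_\omega X\rangle=f(\omega-\mu)\langle\{\Psi^\dagger_\omega,X\}\rangle,\qquad \langle\Psi_{-\omega}X\rangle=f(\omega+\mu)\langle\{\Psi_{-\omega},X\}\rangle.$$

Our $X$ is built from the quartet matrices and an odd number of the fields $\zeta_A,\chi_n$. It anticommutes with $\chi_\ell$ and $\chi_y$, so both anticommutator averages equal $\sin\vartheta\,[S(\omega)-1]/\sqrt2$. Using $S(-\omega)=S(\omega)^*$, we obtain

$$I=\frac{2e}{h}\sin^2\vartheta\int d\omega\,[f(\omega-2eV)-f(\omega+2eV)]\,\mathcal T(\omega),\qquad \mathcal T=\frac{1-{\rm Re}\,S}{2}. \tag{4}$$

Equation (4) holds to all orders in the exchange. With $\omega=2E$ it has the form of the Andreev current of Ref. [2], but at temperature $T/2$.

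We next compute $J$ and $\mathbf v$. Measure tube energies in units of $U/2$, and define

$$x=\frac{2E_0}{U},\qquad y=\frac{\Gamma_R}{U}>0,\qquad r=\sqrt{x^2+y^2},\qquad s=\frac yr,\qquad c=\frac xr.$$

Then $H_d=4\eta_z^2+2r\eta_{z'}$, with axes $\hat z'=(s,0,c)$ and $\hat x'=(c,0,-s)$. The sixteen tube states comprise a quintet of pseudospin 0 and energy 0, two quartets of pseudospin $\frac12$ and energies $1\pm r$, and three singlets of pseudospin 1.

On the singlets, $\eta_z^2=1-ww^T$, where $w=(s/\sqrt2,c,-s/\sqrt2)^T$ in the basis $\eta_{z'}=1,0,-1$. Their Hamiltonian, measured from the lower quartet, is

$$R^{-1}={\rm diag}(3r+3,\;r+3,\;3-r)-4ww^T,\qquad \Lambda\equiv\det R^{-1}=3(r^2-1)(3-r)-16y^2. \tag{5}$$

If $\Lambda>0$, then $1<r<3$ and the diagonal matrix is positive. A rank-one term can make only one eigenvalue negative, so $R^{-1}$ is positive too. The odd valleys are thus the region $\Lambda>0$. The cofactors give

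$$\begin{aligned}\Lambda R_{--}&=3(r^2-1)+s^2(10r+6),\\ \Lambda R_{00}&=3(r+1)(3-r)-4s^2(r+3),\\ \Lambda R_{-0}&=-6\sqrt2\,sc\,(r+1).\end{aligned} \tag{6}$$

Measure $J$ and $\mathbf v$ in units of $2t^2/U$. Suppose that the quartet state $|m\rangle$ emits $b_m^\dagger$ into the lead and leaves a singlet, at unit energy cost. This process gives the exchange $\sum|m\rangle\langle m'|\,b^\dagger_{m'}b_m$. By completeness of the Dirac matrices, it has $J=1$ and $\mathbf v=\mathbf n$.

In our case, pseudospin conservation makes the singlet part of the state reached from $|m\rangle$ equal, up to a phase, to

$$t\big(B_{m\uparrow}|{-1}\rangle-B_{m\downarrow}|0\rangle/\sqrt2\big).$$

Here $B_{m\uparrow}$ is $\psi_m^\dagger$ rotated to the axis $\hat z'$, and $B_{m\downarrow}$ is its pseudospin partner. The singlets therefore weight the pair $(B_{m\uparrow},B_{m\downarrow})$ with the matrix

$$Q=\begin{pmatrix}R_{--}&-R_{-0}/\sqrt2\\-R_{-0}/\sqrt2&R_{00}/2\end{pmatrix}.$$

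Each eigenvector of $Q$ gives a process of the elementary kind, with $\mathbf n$ its Bloch vector. The singlets thus contribute $J={\rm Tr}\,Q$ and $\mathbf v={\rm Tr}\,Q\boldsymbol\sigma$ in the primed frame.

For the quintet, note that all six states with $\eta_{z'}=0$, at a common cost $r-1$, would give the SU(4) exchange $(J,v_{z'})=(1,1)/(r-1)$. The singlet among them accounts for $(\frac12,-\frac12)/(r-1)$, which leaves $(\frac12,\frac32)/(r-1)$. Adding the singlet and quintet contributions,

$$\Lambda J=6(r+1)-\frac{8s^2r}{r-1},\qquad \Lambda v_{z'}=6(r+1)-\frac{12s^2(r^2+1)}{r-1},\qquad \Lambda v_{x'}=12sc(r+1). \tag{7}$$

Rotating back and restoring units, with $\kappa=12\Gamma_L/[U\Lambda r(r-1)]$,

$$J=\kappa\big[r(r^2-1)-\tfrac43y^2\big],\qquad v_x=\kappa y(3x^2-y^2-3),\qquad v_z=\kappa x(x^2-3y^2-1). \tag{8}$$

Both $J$ and $v_x$ are positive in the valley, because $\Lambda>0$ implies $4y^2<\frac32(r^2-1)$.

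The direction $\mathbf n$ is not renormalized, since the exchange conserves the number of $b$ fermions. Its fifteen terms are the generators of SO(6), with coupling $g=J/2\pi$ for $A,B\le5$ and $g_v=|\mathbf v|/2\pi$ for $B=6$. At one loop each coupling $g_{AB}$ grows at the rate $\sum_{C\ne A,B}g_{AC}g_{CB}$, so

$$\dot g=3g^2+g_v^2,\qquad \dot g_v=4gg_v,\qquad K\equiv\frac{(g^2-g_v^2)^2}{g_v^3}={\rm const}. \tag{9}$$

As $\Gamma_L\to0$ at fixed $x,y$, we have $K\to0$. The flow then joins the SU(4) line $g=g_v$ while the coupling is still weak.

Below the Kondo temperature $T_K$, the SU(4) model is a Fermi liquid with phase shift $\pi/4$ [10]. On reflection $b_m\to ib_m$, so the pair densities $j_\ell$ and $j_y$ change sign. By Eq. (2), $\chi_n\to-\chi_n$, that is, $S(0)=-1$. Equations (4) and (8) then give the conductance $G=dI/dV$ at $V=T=0$:

$$\boxed{\;\frac{G}{G_0}=\sin^2\vartheta=\frac{y^2(3x^2-y^2-3)^2}{y^2(3x^2-y^2-3)^2+x^2(x^2-3y^2-1)^2}\;} \tag{10}$$

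This does not depend on $\Gamma_L$. By contrast, $G\to0$ as $\Gamma_L\to0$ for the noninteracting tube [2], and in the valley of a single interacting level [3], where the phase shift is $\pi/2$.

Reflection is perfect when $x^2-3y^2=1$. On this curve $r^2=1+4y^2$ and $\Lambda=4y^2(5-3r)$, so it lies in the valley for $y<\frac23$. The condition $\Gamma_L=\Gamma_R$ of Ref. [2] is thus replaced by

$$4E_0^2=U^2+3\Gamma_R^2,\qquad 0<\Gamma_R<\tfrac23U. \tag{11}$$

For any $\Gamma_R$ in this range, the gate alone tunes the device to $8e^2/h$.

The same curve leads to a non-Fermi liquid. On it $|\mathbf v|/J=6y/(3r-1)$, and for $y\ll1$ we find $g\simeq\Gamma_L/\pi Uy^2$ and $K\simeq g/27y^3$. In the window

$$y^5\ll\Gamma_L/U\ll y^2,$$

we have $g\ll1$ but $K\gg1$. Then $g_v\sim K^{-1/3}$ is still small when $g$ reaches strong coupling. Higher orders in $\Gamma_L$ displace the zero of $v_z$, and $\vartheta$ now refers to the corrected $\mathbf v$. The ratio $v_x/J$ stays of order $y$, because only the pairing term violates charge conservation.

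At $\mathbf v=0$ the exchange is the SO(5) Kondo model. Mitchell *et al.* [12] showed that it flows to a non-Fermi-liquid fixed point with a free local Majorana fermion $\beta$. They also showed that the terms completing SO(5) to SU(4) hybridize $\beta$ with one bulk Majorana field, with an amplitude linear in their strength. Here those terms are proportional to $\chi_n$. Well below $T_K$ the scattering is therefore described by $i\lambda\beta\chi_n(0)$, with $\beta^2=\frac12$ and $\lambda\propto|\mathbf v|$.

Such a crossover can be solved out of equilibrium, as Sela and Affleck did for a double dot [13]. The equations of motion are

$$\chi_n^{\rm out}-\chi_n^{\rm in}=-\lambda\beta,\qquad \dot\beta=\tfrac12\lambda(\chi_n^{\rm in}+\chi_n^{\rm out}).$$

They give $S=(\omega-iT^*)/(\omega+iT^*)$, with $T^*=\lambda^2/2\sim T_KK^{-2/3}$. Hence $\mathcal T=T^{*2}/(\omega^2+T^{*2})$. For $eV,T,T^*\ll T_K$, in any ratio, Eq. (4) yields

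$$\boxed{\;G(V,T)=G_0\sin^2\vartheta\;\frac{T^*}{2\pi T}\,{\rm Re}\,\psi_1\!\Big(\frac12+\frac{T^*+2ieV}{2\pi T}\Big)\;} \tag{12}$$

where $\psi_1$ is the trigamma function.

For $T\gg T^*$ this becomes $G_0\sin^2\vartheta\,(\pi T^*/4T)\,{\rm sech}^2(eV/T)$, whose full width is $1.76\,T/e$. No single-electron theory gives so narrow a peak. In such a theory $G$ is a positive superposition of the functions $-f'(E-eV)$, each of width $3.53\,T/e$. Since $|f''|\le|f'|/T$, it obeys $|\partial_V\ln G|\le e/T$. Equation (12) violates this bound by a factor approaching two.

The counting statistics follow in the same regime. At each $\omega>0$ there are three incoming modes, $\Psi_\omega$, $\chi_{z,\omega}$ and $\Psi^\dagger_{-\omega}$, which we label $k=1,0,-1$. They have charges $2ek$ and occupations $f_k=f(\omega-2keV)$. The mode $\chi_{n,\omega}$ has weights $P_{\pm1}=\frac12\sin^2\vartheta$ and $P_0=\cos^2\vartheta$ on them.

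The scattering operator is $1+(S-1)\chi^\dagger_{n,\omega}\chi_{n,\omega}$. It moves at most one particle, from an occupied $k$ to an empty $k'$, with probability $|S-1|^2P_kP_{k'}=4\mathcal TP_kP_{k'}$. The number $q$ of Cooper pairs transferred in a long time $t_0$ therefore obeys

$$\ln\langle e^{i\alpha q}\rangle=t_0\int_0^\infty\frac{d\omega}{2\pi}\ln\Big[1+4\mathcal T\sum_{k,k'}P_kP_{k'}f_k(1-f_{k'})\big(e^{i\alpha(k-k')}-1\big)\Big]. \tag{13}$$

At $\vartheta=\pi/2$ only $k,k'=\pm1$ contribute, so charge moves in units of $4e$. In particular, at $T=0$ and $eV\ll T^*$ the backscattered current is Poissonian with charge $4e$. For a single level the corresponding charge is $2e$ [4].

We now turn to the low-temperature anomaly. At the valley edge, $\Lambda=0$, one singlet crosses the quartet. If $\Gamma_L$ is small compared with the distance to all other levels, only these five states matter. As in the singlet–doublet case [4], tunneling between them involves a single Bogoliubov combination $b_m$. Its axis is the limiting direction of $\mathbf v$, which by Eq. (8) is

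$$\sin\vartheta=\frac{3y(r+1)}{5r-3},\qquad \cos\vartheta=\frac{x(3r-5)}{5r-3}.$$

The $b$ fermions then form an infinite-$U$ SU(4) Anderson model, whose level $\epsilon$ is the quartet–singlet energy difference. Let $p(\epsilon)$ be its ground-state occupation and $\gamma(\epsilon)$ its specific-heat coefficient. Both are known from the Bethe ansatz [11].

The noninteracting tube has the same SU(4)$\times$U(1) symmetry for any $\Gamma_L$, with $\mathbf n=\hat z'$ and $\epsilon=(E_0^2+\Gamma_R^2/4)^{1/2}$. The following argument covers both cases.

In a local Fermi liquid the low-energy scattering operator is $\exp(i\int F\,dx)$, where $F$ is a sum of symmetry-allowed local operators. Put $D=(\chi_\ell-i\chi_y)/\sqrt2$, so that $j_n=\,:\!D^\dagger D\!:$. Through dimension three, and up to total derivatives,

$$F=\phi\,j_n+\tau_ch_D+\tau_sh_6+W_n. \tag{14}$$

Here $h_D$ and $h_6$ are the energy densities of $D$ and of the six fields $\zeta_A,\chi_n$, so $\tau_c$ and $\tau_s$ are time delays.

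The term $W_n$ is a combination of $D^\dagger\partial^2D$, $j_nh_6$ and $\zeta_1\cdots\zeta_5\chi_n$. It therefore consists of

$$\chi_\ell\partial^2\chi_y,\qquad j_n\sum_A\zeta_A\partial\zeta_A,\qquad \chi_x\chi_y\chi_z\partial\chi_n,\qquad \zeta_1\cdots\zeta_5\chi_n.$$

Up to total derivatives, each of these is the $\mathbf n$ component of a pseudospin vector. Thus $W_n=\mathbf n\cdot\mathbf W$ for a vector operator $\mathbf W$.

Equilibrium fixes the coefficients. On a ring of length $L$ the scattering shifts energies by $-L^{-1}\int F\,dx$, so the impurity grand potential is $-\langle F\rangle$ up to a constant. Give $D$ a chemical potential $\mu$. For a wide band this is equivalent to $\epsilon\to\epsilon-\mu/2$. With primes denoting $\partial/\partial\epsilon$,

$$\langle F\rangle=\frac{p\mu}{2}-\frac{p'\mu^2}{8}+\frac{p''\mu^3}{48}+\frac{\gamma T^2}{2}-\frac{\gamma'\mu T^2}{4}.$$

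For free fields, $\langle j_n\rangle=\mu/2\pi$, $\langle h_D\rangle=\mu^2/4\pi+\pi T^2/12$ and $\langle h_6\rangle=\pi T^2/4$. Comparison gives $\phi=\pi p$, $\tau_c=-\pi p'/2$, and

$$\tau\equiv\tau_s-\tau_c=\frac2\pi\Big(\gamma+\frac{\pi^2}{3}p'\Big),\qquad \delta\phi\equiv\frac{\langle W_n\rangle}{\langle j_n\rangle}=\pi\Big(\frac{p''\mu^2}{24}-\frac{\gamma'T^2}{2}\Big). \tag{15}$$

The biased incoming state is this same state rotated from $\mathbf n$ to $\hat z$, with $\mu=2eV$. It therefore has $\langle\mathbf W\rangle=\delta\phi\,\langle\mathbf j\rangle$. To first order, translation invariance shows that $W_n$ changes $\langle j_a\rangle$ by $i\langle[\int j_a\,dx,W_n]\rangle$. Because $\mathbf W$ is a vector, this depends only on $\langle\mathbf W\rangle$. The whole effect of $W_n$ is thus to replace $\phi$ by $\tilde\phi=\phi+\delta\phi$.

What remains is one-body scattering of the three modes of $\boldsymbol\chi$ at each $\omega>0$. Let $\mathbf L$ be the spin-1 matrices acting on them. The incoming occupation matrix is

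$$f(\omega-\mu L_z)=f(\omega)+f_eL_z+f_oL_z^2,$$

where $f_e=\frac12[f(\omega-\mu)-f(\omega+\mu)]$ is even in $\omega$ and $f_o=\frac12[f(\omega-\mu)+f(\omega+\mu)]-f(\omega)$ is odd.

In the eigenbasis of $L_n$, the scattering matrix is ${\rm diag}(e^{i\tilde\phi},e^{i\tau\omega},e^{-i\tilde\phi})$ up to a common phase. In that basis $L_z=\cos\vartheta\,L_n-\sin\vartheta\,L_\ell$. The mean of $L_z$ therefore decreases by

$$\sin^2\vartheta\sum_\pm(f_e\pm f_o\cos\vartheta)\,[1-\cos(\tilde\phi\mp\tau\omega)].$$

Combining the two terms into one integral over all $\omega$,

$$I=\frac{4e}{h}\sin^2\vartheta\int d\omega\,(f_e+f_o\cos\vartheta)\,\sin^2\frac{\tilde\phi-\tau\omega}{2}. \tag{16}$$

The moments needed are $\int f_e\,d\omega=\mu$, $\int\omega f_o\,d\omega=\mu^2/2$ and $\int\omega^2f_e\,d\omega=(\mu^3+\pi^2T^2\mu)/3$. Through second order in $eV$ and $T$,

$$\boxed{\;\begin{aligned}\frac{G}{G_0\sin^2\vartheta}={}&\sin^2\frac{\pi p}{2}-\tau\,eV\cos\vartheta\,\sin\pi p\\&+\frac\pi4\sin\pi p\,\big[p''(eV)^2-\gamma'T^2\big]+\tau^2\cos\pi p\,\Big[(eV)^2+\frac{\pi^2T^2}{12}\Big]\end{aligned}\;} \tag{17}$$

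The terms in $\tau$ have no counterpart for a single level at zero field, where the dimension-two operators are pseudospin scalars. For that problem the same argument applies with $G_0$ halved, $\phi$ and $\delta\phi$ doubled, and no $\tau$. It then reproduces the $V^2$ coefficient of Ref. [4] and the $T^2$ coefficient of Ref. [5].

Equation (17) decides when the anomaly occurs. Apart from the marginal case of equality, the zero-bias resistance rises on cooling toward $T=0$ if and only if

$$\pi\tau^2\cos\pi p>3\gamma'\sin\pi p. \tag{18}$$

Likewise, $G(V)$ curves upward at zero bias if and only if $4\tau^2\cos\pi p+\pi p''\sin\pi p>0$.

For $U=0$ we have $p=(4/\pi)\,{\rm arccot}(2\epsilon/\Gamma_L)$, $\gamma=-\pi^2p'/3$ and $\tau=0$. Both conditions reduce to $p<1$, or $\Gamma_L^2<\Gamma_R^2+4E_0^2$. At $E_0=0$ this is the criterion of Ref. [2]. For $\Gamma_L\ll\Gamma_R$, the noninteracting tube thus has a resistance peak at every gate voltage.

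With interactions the anomaly changes sign. Far on the singlet side, lowest order in the tunneling gives $p\propto1/\epsilon$ and $\gamma=-\pi^2p'/3$, so both conditions hold and the resistance has a peak. On the quartet side $p\to1$, charge fluctuations freeze, and Eq. (17) becomes

$$G=G_0\sin^2\vartheta\Big[1-\frac{\gamma^2}{\pi^2}\Big(4e^2V^2+\frac{\pi^2T^2}{3}\Big)\Big], \tag{19}$$

which is a resistance dip. Sweeping the gate across the valley edge therefore turns the peak into a dip. The ratio of the $T^2$ and $V^2$ coefficients in Eq. (19) is one quarter of its single-electron value.

The analysis has used a large gap and an exactly degenerate shell. At finite gap, the form of Eq. (3) and the five-state model at a singlet–quartet crossing still follow from symmetry. Equations (4) and (17) therefore keep their form at energies well below the gap, although $J$ and $\mathbf v$ change. Spin-orbit coupling, valley mixing and unequal level widths split the quartet. The splitting must be small compared with $T_K$ for Eq. (10), and with $(T^*T_K)^{1/2}$ for Eq. (12). This is a severe requirement in the non-Fermi-liquid window, where $T_K$ is exponentially small. The most accessible regime should be the valley edge near $\Gamma_R=2U/3$, where $\sin\vartheta=1$ and the resonance width is set by $\Gamma_L$.

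To summarize, the charging energy of a nanotube shell allows perfect Andreev reflection without matched contacts, on the hyperbola (11). Near this curve the superconductor can drive the tube to a non-Fermi liquid, with a halved thermal width and charge-$4e$ transfer. The low-temperature anomaly obeys the criterion (18) and changes sign with gate voltage. Several problems remain. We have not obtained the full line shape at $eV\sim T_K$, nor treated a strong normal contact at finite $U$. Long tubes, in which Luttinger-liquid effects matter, are also outside the model, so we do not claim a quantitative description of the devices of Ref. [1].

---

[1] A. F. Morpurgo, J. Kong, C. M. Marcus and H. Dai, Science **286**, 263 (1999).

[2] Y. Wei, J. Wang, H. Guo, H. Mehrez and C. Roland, Phys. Rev. B **63**, 195412 (2001).

[3] Y. Tanaka, N. Kawakami and A. Oguri, J. Phys. Soc. Jpn. **76**, 074701 (2007).

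[4] C. P. Moca, C. Mora, I. Weymann and G. Zaránd, Phys. Rev. Lett. **120**, 016803 (2018).

[5] A. Oguri, M. Hashimoto and Y. Teratani, arXiv:2602.12578 (2026).

[6] A. Zazunov, A. Levy Yeyati and R. Egger, Phys. Rev. B **81**, 012502 (2010).

[7] K. Wrześniewski and I. Weymann, Phys. Rev. B **96**, 195409 (2017).

[8] L. Gonfiantini, L. Maffi and M. Burrello, arXiv:2609.30381 (2026).

[9] J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B **506**, 565 (1997).

[10] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980); C. Mora, Phys. Rev. B **80**, 125304 (2009). For nanotubes, see M.-S. Choi, R. López and R. Aguado, Phys. Rev. Lett. **95**, 067204 (2005).

[11] P. Schlottmann, Phys. Rep. **181**, 1 (1989).

[12] A. K. Mitchell, A. Liberman, E. Sela and I. Affleck, Phys. Rev. Lett. **126**, 147702 (2021). For symplectic Kondo models, see also G. Li, E. J. König and J. I. Väyrynen, arXiv:2210.16614.

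[13] E. Sela and I. Affleck, Phys. Rev. Lett. **102**, 047201 (2009).
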